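# A short proof of Simpson's theorem on mode-locking regions near a shrinking point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson showed that the mode-locking regions accumulating at a shrinking point of a continuous piecewise-linear map follow the curves $r=\Gamma(\theta)/k$. We prove this from scratch with two short lemmas and a monotonicity argument. The proof determines the whole zero set in a neighbourhood independent of $k$. It also shows that the original statement fails in one degenerate case, which we identify exactly. Simpson's three companion theorems follow from the same formulas.

## 1. Background and what is new

Simpson and Meiss [2, 3] described the mode-locking region through a shrinking point. Simpson [1] described the nearby regions. His main theorem [1, Theorem 2.1] locates their boundaries, and his Theorems 2.2–2.4 concern the shrinking points on them. References to [1] are to the arXiv text of October 2015.

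The proof in [1] is the only one I know. It develops about forty auxiliary statements and imports the unfolding theory of [2, 3]. The sequel [4] builds on it. Glendinning, Ma and Montaldi [6] prove a related linear scaling law for piecewise-linear circle homeomorphisms.

I keep two ideas from [1]. A nearby itinerary is a fixed word followed by a high power, and that power contracts phase space onto an invariant line. The simplifications are these.

1. **The unfolding theory is replaced by one differentiation.** We clear the denominator in the formula for a periodic orbit and differentiate the orbit equation (Lemma 4).
2. **One formula covers all cases.** Both families of itineraries, and both boundaries of each region, are treated together (Lemma 5 and formula (10)).
3. **The boundary equation is monotone.** After division by a geometric sum, it is monotone in one coordinate on a fixed rectangle. No rescaling or auxiliary homotopy is needed.

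The proof of the main theorem occupies Sections 3 and 4. It uses only linear algebra and the implicit function theorem. It gives uniqueness throughout a fixed neighbourhood and an error bound along the whole curve, whereas the argument of [1] works near each fixed angle at scale $1/k$.

**Two statements of [1] need correcting.**

- Theorem 2.1 omits a nondegeneracy condition. Its proof needs a certain coefficient to be nonzero, as an unprinted comment in the arXiv source suspects. Proposition 2 shows that this coefficient can vanish and that the conclusion is then always false. So Theorem 1 below proves the original theorem in every case in which it is true.
- The eigenvalue bound $O(\sigma^k)$ in Theorem 2.4(ii) needs a qualification. See Theorem 3(b) and the final remark.

## 2. Statements

### Words and shrinking points

On $\mathbb R^N$ put $s(x)=e_1^{\mathsf T}x$. The map equals $f_L(x)=A_Lx+B\mu$ where $s\le0$, and $f_R(x)=A_Rx+B\mu$ where $s\ge0$. The matrices differ only in their first columns, so $f_L=f_R$ on $s=0$. The number $\mu\ne0$ is fixed. The data $A_L,A_R,B$ are $C^K$ functions of $\xi\in\mathbb R^2$, with $K\ge2$.

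For a word $W=W_0\cdots W_{n-1}$ in the letters $L,R$, write
$$f_W(x)=f_{W_{n-1}}\circ\cdots\circ f_{W_0}(x)=M_Wx+P_WB\mu,$$
$$P_W=\sum_{i=0}^{n-1}A_{W_{n-1}}\cdots A_{W_{i+1}},\qquad \Delta_W=\det(I-M_W).$$
Let $W^{(i)}$ be the cyclic shift starting at $W_i$, let $W|i$ be the prefix of length $i$, and let $\bar W$ be $W$ with its first letter flipped. Shifting preserves the characteristic polynomial of $M_W$. A *$W$-cycle* is an $n$-periodic solution of $x_{i+1}=f_{W_i}(x_i)$. There is exactly one if $\Delta_W\ne0$.

For coprime $0<m<n$, the word $\mathcal F[\ell,m,n]$ has length $n$, and its letter $i$ is $L$ exactly when $im\bmod n<\ell$. Fix $S=\mathcal F[\ell,m,n]$ with $2\le\ell\le n-2$, and let $d=m^{-1}\bmod n$. The letters $L$ sit at $0,d,\dots,(\ell-1)d$. The four *corners* of $S$ are the indices in the two pairs
$$\{-d,\,0\},\qquad\{(\ell-1)d,\,\ell d\}.$$
Two facts are immediate.

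- $S^{(-d)}$ differs from $S$ exactly at $0$ and $\ell d$.
- Flipping a corner letter $L$ gives a shift of $\mathcal F[\ell-1,m,n]$. Flipping a corner letter $R$ gives a shift of $\mathcal F[\ell+1,m,n]$.

A parameter $\xi^*$ is an *$S$-shrinking point* if the following hold there.

- The numbers $e_1^{\mathsf T}\operatorname{adj}(I-A_L)B$, $\;a=\Delta_{\mathcal F[\ell-1,m,n]}$ and $b=\Delta_{\mathcal F[\ell+1,m,n]}$ are nonzero.
- The $\bar S$-cycle $(y_i)$, with $t_i=s(y_i)$, has $t_0=t_{\ell d}=0$. At every other index, $t_i<0$ if $S_i=L$ and $t_i>0$ if $S_i=R$.

Since $f_L=f_R$ at $y_0$ and $y_{\ell d}$, both $(y_i)$ and $(y_{i+d})$ are then $S$-cycles. Hence
$$A_{S_i}(y_{i+d}-y_i)=y_{i+1+d}-y_{i+1},\tag{1}$$
and $M_S$ has the eigenvalue $1$. Put $\delta_i=t_{i+d}-t_i$. It is negative on the first pair of corners and positive on the second.

**Standing hypotheses**, as in [1]:

- $\xi^*$ is an $S$-shrinking point.
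- The remaining eigenvalues $\rho_2,\dots,\rho_N$ of $M_S(\xi^*)$ have maximum modulus $\sigma<1$.
- If $(x_i)$ is the $\bar S$-cycle at $\xi$, then $(\eta,\nu)=(s(x_0),s(x_{\ell d}))$ has nonzero Jacobian at $\xi^*$.

Put $c=\prod_{i\ge2}(1-\rho_i)>0$. Define polar coordinates and the function $\Gamma$ by
$$\eta=\Big|\frac{ct_d}{a}\Big|r\cos\theta,\qquad \nu=\Big|\frac{ct_{(\ell-1)d}}{a}\Big|r\sin\theta,\qquad \Gamma(\theta)=\frac{\ln|\cos\theta|-\ln|\sin\theta|}{|\cos\theta|-|\sin\theta|},$$
with $\Gamma=\sqrt2$ on the diagonals. Let $\pi_k(\theta)$ be the point of the $(\eta,\nu)$-plane with angle $\theta$ and $r=\Gamma(\theta)/k$. If $a<0$, put $I^+=(3\pi/2,2\pi)$ and $I^-=(\pi/2,\pi)$. If $a>0$, interchange these intervals.

### The nearby words

Let $m^\pm/n^\pm$ be the Farey roots of $m/n$, so that $m^\pm n-mn^\pm=\pm1$ and $0<n^\pm<n$. Define $G=\mathcal G^\pm[k,\chi]=\mathcal F[\tilde\ell,\tilde m,\tilde n]$ by
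$$\tilde m=km+m^\pm,\qquad \tilde n=kn+n^\pm,\qquad 
\tilde\ell=\chi+\begin{cases}\lceil\ell\tilde n/n\rceil&(+),\\ \lfloor\ell\tilde n/n\rfloor&(-).\end{cases}$$
Tildes always refer to $G$. The boundaries in question are the zero sets of
$$\Pi_1=\det P_G,\qquad \Pi_2=\det P_{G^{((\tilde\ell-1)\tilde d)}}.$$

Choose a pair of corners $j,j'$ of $S$ and an integer $p\ge0$ from this table.

| row | family | $j$ | $j'$ | $p$ |
|---|---|---|---|---|
| 1 | $+,\ \chi\ge0$ | $-d$ | $0$ | $\chi$ |
| 2 | $+,\ \chi\le-1$ | $(\ell-1)d$ | $\ell d$ | $-\chi-1$ |
| 3 | $-,\ \chi\le0$ | $0$ | $-d$ | $-\chi$ |
| 4 | $-,\ \chi\ge1$ | $\ell d$ | $(\ell-1)d$ | $\chi-1$ |

Put $U=S^{(j)}$ and $U'=S^{(j')}$. For a corner $i$, the vector $v_i=(y_{i+d}-y_i)/\delta_i$ is fixed by $M_{S^{(i)}}(\xi^*)$. Let $u_i^{\mathsf T}$ be the left fixed vector with $u_i^{\mathsf T}v_i=1$. Simpson's constants are
$$\kappa^\pm_\chi=u_{j'}^{\mathsf T}M_{\bar U}(\xi^*)^p\,v_j .$$

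Call $\Pi_2$ in rows 1 and 3, or $\Pi_1$ in rows 2 and 4, *degenerate* if $\chi-1$ belongs to the same row as $\chi$ and $\kappa^\pm_{\chi-1}=\kappa^\pm_\chi$. In every other case a determinant is *regular*. At least one of $\Pi_1,\Pi_2$ is always regular.

**Theorem 1 (main theorem).** *For every $\chi_{\max}$ there are a neighbourhood $\mathcal N$ of $\xi^*$ and an integer $k_{\min}$ with the following property. Let $|\chi|\le\chi_{\max}$ and $k\ge k_{\min}$, and let $\Pi\in\{\Pi_1,\Pi_2\}$ be regular. Then the zero set of $\Pi$ in $\mathcal N$ is a single $C^K$ arc. It has a parametrisation*
$$\theta\longmapsto\pi_k(\theta)+O\!\left(\frac{1+\ln^2|\tan\theta|}{k^2}\right)$$
*on a subinterval of $I^\pm$ that exhausts $I^\pm$ as $k\to\infty$. The implied constant is independent of $k$ and $\theta$.*

Theorem 2.1 of [1] asserts such a unique curve, with error $O(k^{-2})$, without requiring regularity.

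**Proposition 2.** *If $\Pi$ is degenerate, then for all but at most two $\theta\in I^\pm$ there is $C_\theta>0$ such that, for large $k$, $\Pi$ has no zero within $C_\theta/k$ of $\pi_k(\theta)$. Degenerate determinants do occur under the standing hypotheses.*

When $\kappa^\pm_\chi\neq0$, define $\theta^\pm_\chi\in I^\pm$ by $|\tan\theta^\pm_\chi|=|\kappa^\pm_\chi\delta_j/\delta_{j'}|^{\mp1}$. Row by row, these are the angles of [1].

**Theorem 3 (companion theorems).** *One can choose $\mathcal N$ and $k_{\min}$ so that the following also hold whenever $\kappa=\kappa^\pm_\chi\ne0$.*

*(a) Let $\rho=\operatorname{sgn}\kappa$. In $\mathcal N$, the matrix $M_G$ never has the eigenvalue $-\rho$, and it has the eigenvalue $\rho$ exactly on one $C^K$ arc. This arc meets the zero set of each regular determinant in exactly one point, which is $\pi_k(\theta^\pm_\chi)+O(k^{-2})$.*

*(b) If $\kappa>0$, this point $\xi_G$ does not depend on the determinant, and every $\det P_{G^{(i)}}$ vanishes there. The other $N-1$ eigenvalues of $M_G(\xi_G)$ are $O(\sigma_1^k)$ for every $\sigma_1>\sigma$. One may take $\sigma_1=\sigma$ if $\sigma>0$ and the eigenvalues of $M_S(\xi^*)$ of modulus $\sigma$ are semisimple.*

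*(c) If $\kappa>0$ and $\xi_G$ is a $G$-shrinking point, then $\operatorname{sgn}\tilde a=\operatorname{sgn}a$ and $\det\frac{\partial(\tilde\eta,\tilde\nu)}{\partial(\eta,\nu)}>0$ there. Moreover $\kappa^\pm_{\chi-1}>0$ if $a<0$, and $\kappa^\pm_{\chi+1}>0$ if $a>0$.*

These are Theorems 2.2–2.4 of [1], subject to the two corrections above. In particular, $\Pi_2$ takes the place of $\Pi_1$ in Theorem 2.2 when $\Pi_1$ is degenerate. Part (c) needs no regularity assumption.

## 3. Two lemmas

Define the numerators in Cramer's rule,
$$z_W=\operatorname{adj}(I-M_W)f_W(0),\qquad D_W=s(z_W).$$
They satisfy
$$z_W=\Delta_Wx+\operatorname{adj}(I-M_W)\,(f_W(x)-x)\quad\text{for every }x,\tag{2}$$
$$z_{W^{(i)}}=M_{W|i}\,z_W+\Delta_W\,f_{W|i}(0),\tag{3}$$
$$D_W=D_L\det P_W=D_{\bar W}.\tag{4}$$

Identity (2) is immediate and holds for any affine map. If $\Delta_W\neq0$, identity (3) says that $(z_{W^{(i)}}/\Delta_W)$ is the $W$-cycle. Being polynomial in the entries of $A_L,A_R,B$, it holds always.

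Identity (4) is from [3], and the following proof is essentially that of [5]. The number $D_W$ is the determinant of $I-M_W$ with its first column replaced by $P_WB\mu$. The telescoping sum $I-M_W=\sum_iA_{W_{n-1}}\cdots A_{W_{i+1}}(I-A_{W_i})$ shows that the other columns are those of $P_W(I-A_L)$. Factor out $P_W$, which does not involve $W_0$.

Since $D_L\ne0$ near $\xi^*$, we may study $D_W$ in place of $\det P_W$.

**Lemma 4.** *At any $S$-shrinking point, even without the other standing hypotheses, $\Delta_S=0$, all $z_{S^{(i)}}=0$, and*
$$\nabla\Delta_S=\frac{a\nabla\eta}{t_d}+\frac{a\nabla\nu}{t_{(\ell-1)d}},\qquad
\nabla D_{S^{(i)}}=t_{i+d}\,\frac{a\nabla\eta}{t_d}+t_i\,\frac{a\nabla\nu}{t_{(\ell-1)d}}.\tag{5}$$

*Proof.* The matrix $I-M_S$ differs in one column from the invertible matrix $I-M_{\bar S}$. So by (1) its kernel is the line spanned by $y_d-y_0$. Thus $\Delta_S=0$, and $z_i:=z_{S^{(i)}}$ vanishes by (2) with $x=y_i$.

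Differentiate $z_{i+1}=A_{S_i}z_i+\Delta_SB\mu$ in any parameter direction. The derivatives of $A_{S_i}$ and $B$ multiply zeros, so
$$\dot z_{i+1}=A_{S_i}\dot z_i+\dot\Delta_SB\mu .$$
Hence $\dot z_i-\dot\Delta_Sy_i$ is a periodic solution of $x_{i+1}=A_{S_i}x_i$, and so a constant multiple of $y_{i+d}-y_i$. That is,
$$\dot z_i=Cy_{i+d}+C'y_i,\qquad C+C'=\dot\Delta_S.$$
Flipping the first letters of $S$ and $S^{((\ell-1)d)}$ gives $\bar S$ and $(\bar S)^{(\ell d)}$. By (4), $s(z_0)=\Delta_{\bar S}\,\eta$ and $s(z_{(\ell-1)d})=\Delta_{\bar S}\,\nu$. Therefore $Ct_d=a\dot\eta$ and $C't_{(\ell-1)d}=a\dot\nu$. ∎

We turn to the words. Since $\tilde n\equiv n^\pm\equiv\mp d\pmod n$, we have $n\tilde\ell-\ell\tilde n=\chi n\pm(\ell d\bmod n)$. So in every row
$$w:=|n\tilde\ell-\ell\tilde n|=pn+n_0,\qquad 0<n_0<n.$$
Here $n_0\equiv\ell d$ in rows 1 and 3, and $n_0\equiv-\ell d$ in rows 2 and 4. Adding $n_0$ therefore carries $\{j,j'\}$ to the other pair of corners, and $U,U'$ differ exactly at $0$ and $n_0$.

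Let $Z=U'|n^\pm$. As $j'+n^\pm\equiv j$, we have $U'Z=ZU$. Let $\tilde j$ be the corner of $G$ given by the table with $\tilde\ell,\tilde d$ in place of $\ell,d$.

**Lemma 5.** *If $q=k-p-1\ge1$, then*
$$T:=G^{(\tilde j)}=U\,\bar U^p\,(U')^q\,Z=VU^q,\qquad\text{where } V=U\bar U^pZ.\tag{6}$$

*Proof.* In row 1 we have $\tilde mn-m\tilde n=1$ and $n\tilde\ell=\ell\tilde n+w$, with $0<w<\tilde n$. For $0\le i<\tilde n$,
$$n\,(i\tilde m\bmod\tilde n)=\tilde n\,(im\bmod n)+i,$$
because both sides lie in $[0,n\tilde n)$ and are congruent modulo $n\tilde n$. So $G_i=L$ exactly when $im\bmod n<\ell$, or when $im\bmod n=\ell$ and $i<w$. This says that $G=\bar U^p(U')^{k-p}Z=\bar U^pZU^{k-p}$. Shifting by $\tilde j\equiv-n$ gives (6).

The other rows are relabellings of row 1. The word $\mathcal F[\ell,n-m,n]$ is $S^{((\ell-1)d)}$. The word $\mathcal F[n-\ell,m,n]$ is $S^{(\ell d)}$ with $L$ and $R$ exchanged. Applied to both $S$ and $G$, the first relabelling reverses the sign of $\tilde mn-m\tilde n$, and the second reverses the sign of $n\tilde\ell-\ell\tilde n$. Use the first in row 4, the second in row 2, and both in row 3. Each time the result is in row 1, and the corners $-d,0$ of the new word are the corners $j,j'$ of the old one. ∎

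Since $\tilde d\equiv\pm n\pmod{\tilde n}$, the two pairs of corners of $G$ occupy positions $\{0,n\}$ and $\{w,w+n\}$ in $T$. In particular $\Pi_1$ and $\Pi_2$ equal $\det P_{T^{(i)}}$ for the following $i$.

| row | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\Pi_1$ | $n$ | $w+n$ | $0$ | $w$ |
| $\Pi_2$ | $w$ | $0$ | $w+n$ | $n$ |

For these $i$, the prefix $T|i$ does not depend on $k$.

## 4. Proof of Theorem 1

### Step 1. The invariant line

Near $\xi^*$, the matrix $M_U$ has a simple eigenvalue $\lambda$ close to $1$. Take right and left eigenvectors with $s(v)=u^{\mathsf T}v=1$, and put $Q=M_U-\lambda vu^{\mathsf T}$. These are $C^K$ in $\xi$. We have $M_U^q=\lambda^qvu^{\mathsf T}+Q^q$, and $Q(\xi^*)$ has spectral radius $\sigma$.

The map $f_U$ induces a contraction on $\mathbb R^N/\mathbb Rv$. So it has exactly one invariant line parallel to $v$, namely $(I-Q)^{-1}f_U(0)+\mathbb Rv$. Let $\varphi$ be the point of this line with $s(\varphi)=0$, and define $\gamma$ by
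$$f_U(\varphi)=\varphi+\gamma v.$$
We have $\Delta_U=(1-\lambda)\det(I-Q)$. In a basis beginning with $v$ one sees that $\operatorname{adj}(I-M_U)v=\det(I-Q)\,v$. So (2), with $x=\varphi$, gives $D_U=\gamma\det(I-Q)$. Put
$$(\alpha,\beta)=\Big(\frac{a\eta}{ct_d},\frac{a\nu}{ct_{(\ell-1)d}}\Big)=-\operatorname{sgn}(a)\,r\,(\cos\theta,\sin\theta).$$
As $\det(I-Q)=c$ at $\xi^*$, Lemma 4 gives
$$1-\lambda=\alpha+\beta+O(r^2),\qquad \gamma=t_{j+d}\,\alpha+t_j\,\beta+O(r^2).\tag{7}$$
We use $(\alpha,\lambda)$ as $C^K$ coordinates. They are the same for all four rows. In these coordinates $\partial_\alpha\gamma(\xi^*)=\delta_j\ne0$.

### Step 2. One formula for all the determinants

Write $[q]=1+\lambda+\dots+\lambda^{q-1}$. By (6),
$$f_T(x)=\varphi+\Big(\gamma[q]+\lambda^qu^{\mathsf T}(f_V(x)-\varphi)\Big)v+Q^q(f_V(x)-\varphi).\tag{8}$$

Let $E$ denote any $C^K$ function that, together with its first derivatives, is exponentially small in $k$, uniformly on a fixed neighbourhood of $\xi^*$. Deleting the last term of (8) changes any fixed polynomial of degree at most $N$ in the coefficients of $f_T$ by $E$. To see this, choose a norm and a neighbourhood on which $\|Q\|\le\sigma_0$ and $0<\lambda\le\lambda_0$, where $\lambda_0>1$ and $\sigma_0\lambda_0^N<1$. The deleted coefficients and their derivatives are $O(k\sigma_0^k)$. The retained ones and their derivatives are $O(k^2\lambda_0^k)$.

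Define the following functions, which do not depend on $k$:
$$\tau=u^{\mathsf T}(f_V(\varphi)-\varphi),\qquad \omega=u^{\mathsf T}M_Vv,\qquad g_i=s(M_{T|i}\,v),\qquad h_i=s(f_{T|i}(\varphi)).$$
The truncated map moves $\varphi$ by $(\gamma[q]+\tau\lambda^q)v$. Its linear part $M$ has range in $\mathbb Rv$, so $Mv=\omega\lambda^qv$ and $\operatorname{adj}(I-M)v=v$. Hence
$$\det(I-\rho M_T)=1-\rho\,\omega\lambda^q+E\qquad(\rho=\pm1),\tag{9}$$
and by (2), $z_T=\Delta_T\varphi+(\gamma[q]+\tau\lambda^q)v+E$. Substituting in (3) gives
$$\boxed{\,D_{T^{(i)}}=g_i\,(\gamma[q]+\tau\lambda^q)+h_i\,(1-\omega\lambda^q)+E\,}\qquad(i=0,\,n,\,w,\,w+n).\tag{10}$$

### Step 3. The coefficients at $\xi^*$

At $\xi^*$ the invariant line passes through $y_j$ and $y_{j+d}$. So $\varphi=y_{j+d}=y_{j'}$ in the family $+$, and $\varphi=y_j=y_{j'+d}$ in the family $-$. This point is $y_0$ or $y_{\ell d}$. It is fixed by $f_U$ and $f_{\bar U}$, and the first $n_0$ letters of either word carry it to the other of $y_0,y_{\ell d}$. Therefore
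$$h_i(\xi^*)=0.$$
Also $f_Z$ sends $y_{j'}$ to $y_j$ and $y_{j'+d}$ to $y_{j+d}$. So $\tau^*:=\tau(\xi^*)$ equals $t_j$ in the family $+$ and $t_{j+d}$ in the family $-$. It is nonzero, and (7) becomes
$$\gamma=\tau^*\beta+O(r^2)\quad(+),\qquad\qquad \gamma=\tau^*\alpha+O(r^2)\quad(-).\tag{11}$$

Next, *$g_i(\xi^*)=0$ exactly for the degenerate determinants.* At $\xi^*$ we have $g_0=g_n=1$. If $p=0$, then $g_w=\delta_{j+n_0}/\delta_j\ne0$ by (1). In the remaining cases $T|i=U\bar U^{p'}X$, where $X=U'|n_0=\bar U|n_0$. Here $p'=p-1$ for $i=w$, and $p'=p$ for $i=w+n$. The words $\bar U$ and $U'$ differ only at $n_0$, so
$$M_{\bar U}=M_{U'}+\psi\,e_1^{\mathsf T}M_X\tag{12}$$
for a vector $\psi(\xi)$. At $\xi^*$ this gives $u_{j'}^{\mathsf T}(M_{\bar U}-I)=(u_{j'}^{\mathsf T}\psi)\,e_1^{\mathsf T}M_X$. The factor $u_{j'}^{\mathsf T}\psi$ is nonzero because $\Delta_{\bar U}\in\{a,b\}$. Multiplying by $M_{\bar U}^{p'}v_j$ yields
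$$u_{j'}^{\mathsf T}M_{\bar U}^{p'+1}v_j-u_{j'}^{\mathsf T}M_{\bar U}^{p'}v_j=(u_{j'}^{\mathsf T}\psi)\,g_i(\xi^*).$$
For the positions in the second table, the left side is $\kappa^\pm_\chi-\kappa^\pm_{\chi-1}$ up to sign. This proves the claim.

### Step 4. The zero set

Let $g_i(\xi^*)\ne0$, and put $\tau_0=h_i/g_i$ and $\tau_1=\tau-\omega\tau_0$. At $\xi^*$ these equal $0$ and $\tau^*$. By (10), the equation to solve is
$$H:=\frac{D_{T^{(i)}}}{g_i[q]}=\gamma+\tau_1\frac{\lambda^q}{[q]}+\tau_0\frac1{[q]}+E=0.$$

Put $r_k=|\lambda-1|+1/k$. The positive numbers $\lambda^q/[q]$ and $1/[q]$ differ by $\lambda-1$, and the smaller is at most $1/q$. So both are $O(r_k)$. Their derivatives are bounded, because $\partial_\lambda[q]\le[q]^2$ coefficient by coefficient. Thus, uniformly near $\xi^*$,
$$H=\gamma+O(r_k),\qquad \partial_\alpha H=\partial_\alpha\gamma+O(r_k),\qquad\partial_\lambda H=O(1).\tag{13}$$
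In particular $H=O(r_k)$ on $\alpha=0$, and $|\partial_\alpha H|\ge|\delta_j|/2$ near $\xi^*$ for large $k$.

Take $\mathcal N=\{|\lambda-1|<\varepsilon,\ |\alpha|<C\varepsilon\}$, choosing first $C$ large, then $\varepsilon$ small, then $k_{\min}$ large. One choice serves all the finitely many determinants. For each $\lambda$, the function $H$ is strictly monotone in $\alpha$ and changes sign. So, by the implicit function theorem, its entire zero set in $\mathcal N$ is a $C^K$ graph
$$\alpha=\Phi(\lambda),\qquad \Phi=O(r_k),\qquad\Phi'=O(1).\tag{14}$$

On this graph $r=O(r_k)$, so $H=0$ gives $\gamma=-\tau^*\lambda^q/[q]+O(r_k^2)$. In the family $+$, equations (11) and (7) then give
$$(\alpha,\beta)=\frac{(1,-\lambda^q)}{[q]}+O(r_k^2).$$
Put $\zeta=q\ln\lambda$. Then $\lambda^q=e^\zeta$ and $k(\lambda-1)=\zeta\,(1+O(r_k))$, so
$$(\alpha,\beta)=\frac1k\,\frac{\zeta}{e^\zeta-1}\,(1,-e^\zeta)+O\!\left(\frac{1+\zeta^2}{k^2}\right),\tag{15}$$
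where $\zeta/(e^\zeta-1)=1$ at $\zeta=0$. In the family $-$, interchange $\alpha$ and $\beta$.

The main term of (15) has angle $\theta\in I^\pm$ with $|\tan\theta|=e^{\pm\zeta}$. Its radius is
$$\frac1k\,\frac{\zeta\sqrt{1+e^{2\zeta}}}{e^\zeta-1}=\frac{\Gamma(\theta)}k .$$
So it is $\pi_k(\theta)$. Finally, $\zeta$ ranges over $(q\ln(1-\varepsilon),\,q\ln(1+\varepsilon))$, which exhausts $\mathbb R$. ∎

## 5. Proof of Proposition 2

Let $g_i(\xi^*)=0$, so that $T|i=U\bar U^{p'}X$. We first show that $\nabla h_i(\xi^*)\ne0$.

On the curve $\gamma=0$, the point $\varphi$ is fixed by $f_U$, and hence by $f_{\bar U}$. So on that curve, by (4),
$$h_i=s(f_X(\varphi))=\frac{D_{(\bar U)^{(n_0)}}}{\Delta_{\bar U}}=\frac{D_{S^{(j'+n_0)}}}{\Delta_{\bar U}}.$$
In the family $+$, we have $j'+n_0\in\{0,\ell d\}$. By (5), the last expression is then a nonzero multiple of $\alpha$ to first order. By (11), the curve is tangent to $\beta=0$. So $h_i$ has nonzero derivative along it. In the family $-$, the same argument applies with $\alpha$ and $\beta$ interchanged.

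Now fix $\theta\in I^\pm$ and define $\zeta$ by $|\tan\theta|=e^{\pm\zeta}$. Consider points $\pi_k(\theta)+o(1/k)$ along any sequence $k\to\infty$. By (7), (11) and the main term of (15), at these points $\lambda^q\to e^\zeta$ and $\gamma[q]+\tau\lambda^q\to0$. Also $kg_i$ stays bounded. Hence (10) gives
$$kD_{T^{(i)}}\longrightarrow\big(\nabla h_i(\xi^*)\cdot\pi_1(\theta)\big)\,\big(1-\omega(\xi^*)e^\zeta\big),$$
with the gradient taken in $(\eta,\nu)$. Each factor vanishes for at most one $\theta\in I^\pm$. For any other $\theta$, no sequence of zeros can lie within $o(1/k)$ of $\pi_k(\theta)$. This proves the first assertion.

**An example.** Take $S=\mathcal F[2,1,4]=LLRR$, $\mu=-1$, $B=e_1$, and
$$A_L=\begin{pmatrix}-1/2&1\\-7/2&0\end{pmatrix},\qquad A_R=\begin{pmatrix}1/6&1\\-1/6&0\end{pmatrix}.$$
The $\bar S$-cycle is $(0,-1),\ (-2,0),\ (0,7),\ (6,0)$. One computes
$$D_L=-1,\qquad a=\tfrac{13}{27},\qquad b=-\tfrac{13}{3},\qquad\sigma=\tfrac{49}{144}.$$

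To obtain a family, vary the first columns of $A_L$ and $A_R$ so that the $\bar S$-cycle has first coordinates $\eta,-2,\nu,6$. This imposes four linear equations on the four entries. At $\eta=\nu=0$ each equation determines a different entry, so they have an analytic solution nearby. All the standing hypotheses hold, with $\xi=(\eta,\nu)$.

For $\mathcal G^-[k,0]$ we have $p=0$, $X=RL$ and $v_0=(1,-1/2)$. Since $A_LA_Rv_0=(0,7/6)$, we get $g_{w+n}(\xi^*)=0$. Thus $\Pi_2$ is degenerate. ∎

## 6. Proof of Theorem 3

### Part (a)

Since $M_UM_Z=M_ZM_{U'}$, the row vector $u_j^{\mathsf T}M_Z$ at $\xi^*$ is a multiple of $u_{j'}^{\mathsf T}$. By (1), $M_Zv_{j'}=(\delta_j/\delta_{j'})v_j$. Therefore
$$u_j^{\mathsf T}M_Z=\frac{\delta_j}{\delta_{j'}}\,u_{j'}^{\mathsf T},\qquad\omega(\xi^*)=\frac{\delta_j}{\delta_{j'}}\,\kappa,\qquad\frac{\delta_j}{\delta_{j'}}>0.\tag{16}$$
So $\omega$ has sign $\rho$ on $\mathcal N$, and (9) excludes the eigenvalue $-\rho$.

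By (9), the eigenvalue $\rho$ occurs exactly when $q\ln\lambda+\ln|\omega|+E=0$. The left side has $\lambda$-derivative $q/\lambda+O(1)$ and $\alpha$-derivative $O(1)$, and it is bounded on $\lambda=1$. Its zero set is therefore a $C^K$ graph $\lambda=\Lambda(\alpha)$, with $\Lambda-1$ and $\Lambda'$ both $O(1/k)$.

By (14), $\Phi\circ\Lambda$ and its derivative are $O(1/k)$. So it has exactly one fixed point, and the two graphs meet exactly once. There $r=O(1/k)$ and $\zeta=-\ln|\omega(\xi^*)|+O(1/k)$. Now (15) and (16) give the stated location.

### Part (b)

Let $\xi_G$ be the intersection point obtained with $i=0$, so that $\Delta_T=D_T=0$ there. At $\xi_G$,
$$M_T=\lambda^qvu^{\mathsf T}M_V+Q^qM_V,\qquad\lambda^q=1/\omega(\xi^*)+O(1/k).$$
Any fixed vector $x$ of $M_T$ therefore satisfies $x-s(x)v=O(\|Q^q\|\,\|x\|)$. For large $k$, this forces $x=0$ if $s(x)=0$. In particular $z_T=0$, so all $D_{T^{(i)}}$ vanish by (3). By the uniqueness in (a), every regular determinant gives this same point.

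It also follows that $\ker(I-M_T)$ is spanned by a vector $\tilde v=v+O(\|Q^q\|)$ with $s(\tilde v)=1$. So the map induced by $M_T$ on $\mathbb R^N/\mathbb R\tilde v$ has norm $O(\|Q^q\|)$. For each $\sigma_1$ allowed in the statement there is an operator norm with $\|Q(\xi^*)\|\le\sigma_1$. Then $\|Q^q\|\le(\sigma_1+O(1/k))^q=O(\sigma_1^k)$.

### Part (c)

**Orientation.** At any shrinking point, (5) gives
$$\nabla D_U\wedge\nabla\Delta_U=\delta_j\,\frac{a^2}{t_dt_{(\ell-1)d}}\;\nabla\eta\wedge\nabla\nu,$$
where the fraction is positive. Apply this to $U$ at $\xi^*$ and to $T$ at $\xi_G$, in the coordinates $(\alpha,\lambda)$.

For $U$, the left side is $-c^2\delta_j$ by Step 1. For $T$, we have $D_T=[q]H$ and $H(\xi_G)=0$. So (13) and (9) give
$$\nabla D_T=[q]\,\big(\delta_j+O(1/k),\ O(1)\big),\qquad\nabla\Delta_T=\big(O(1),\ -q+O(1)\big).$$
Their wedge product also has the sign of $-\delta_j$. The corners $j$ and $\tilde j$ correspond, so $\tilde\delta_{\tilde j}$ has the sign of $\delta_j$. Hence $\nabla\eta\wedge\nabla\nu<0$ near $\xi^*$, and $\nabla\tilde\eta\wedge\nabla\tilde\nu<0$ at $\xi_G$. The required Jacobian is their quotient, which is positive.

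**At any shrinking point, $ab<0$.** This is known [3]; here is a direct proof. On $n$-periodic sequences define $(\mathcal L_Wx)_{i+1}=x_{i+1}-A_{W_i}x_i$. Block elimination gives $\det\mathcal L_W=\Delta_W$.

The operator $\mathcal L_S$ agrees with $\mathcal L_{\bar S}$ where $s(x_0)=0$. It annihilates $x'_i=(y_{i+d}-y_i)/t_d$, which has $s(x'_0)=1$. Likewise $\mathcal L_{S^{(-d)}}$ agrees with $\mathcal L_{\bar S}$ where $s(x_{\ell d})=0$. It annihilates $x''_i=(y_{i-d}-y_i)/t_{(\ell-1)d}$, which has $s(x''_{\ell d})=1$. Therefore
$$\mathcal L_{\mathcal F[\ell+1,m,n]}\,x=(\mathcal L_S+\mathcal L_{S^{(-d)}}-\mathcal L_{\bar S})\,x=\mathcal L_{\bar S}\big(x-s(x_0)x'-s(x_{\ell d})x''\big).$$
Taking determinants,
$$\frac ba=-s(x'_{\ell d})\,s(x''_0)=-\frac{t_{(\ell+1)d}\,t_{-d}}{t_d\,t_{(\ell-1)d}}<0.$$

**The sign of $\tilde a$.** Flip the letter of $T$ at $i=w+n$, and call the result $T'$. This changes the first block $U'$ in (6) into $\bar U$. The flipped letter is a corner letter of both $S$ and $G$. So $(\Delta_{\bar U}(\xi^*),\Delta_{T'}(\xi_G))$ is either $(a,\tilde a)$ or $(b,\tilde b)$. As $ab<0$ and $\tilde a\tilde b<0$, it suffices to show that these two determinants have the same sign.

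By (12),
$$M_{T'}=M_T+\psi_k\,e_1^{\mathsf T}M_{T|i},\qquad\psi_k=M_U^{q-1}M_Z\psi.$$
Put $\psi^*=u_{j'}^{\mathsf T}\psi(\xi^*)$, which is nonzero by Step 3. By (16) and part (b), $\psi_k=(\psi^*/\kappa)\,\tilde v+o(1)$ at $\xi_G$. The matrix $\operatorname{adj}(I-M_T)$ is bounded, has range $\mathbb R\tilde v$, and multiplies $\tilde v$ by $1+o(1)$. Also $\operatorname{adj}(I-M_{U'})=c\,v_{j'}u_{j'}^{\mathsf T}$ at $\xi^*$. The identity $\det(A-xy^{\mathsf T})=\det A-y^{\mathsf T}\operatorname{adj}(A)x$ now gives
$$\Delta_{\bar U}(\xi^*)=-s(M_Xv_{j'})\,c\,\psi^*,\qquad \Delta_{T'}(\xi_G)=-s(M_{T|i}\tilde v)\,\big(\psi^*/\kappa+o(1)\big).$$
By (1), the two factors $s(\cdot)$ equal $\delta_{j'+n_0}/\delta_{j'}$ and $\tilde\delta_{\tilde j+i}/\tilde\delta_{\tilde j}$. Each compares corners from opposite pairs, so each is negative. Thus both determinants have the sign of $\psi^*$.

**The neighbouring constant.** If $a<0$, then $\Delta_{\mathcal G^\pm[k,\chi-1]}(\xi_G)=\tilde a<0$. Apply (9) to this word. Its power of $\lambda$ is positive and bounded at $\xi_G$, and $\xi_G\to\xi^*$. If $\kappa^\pm_{\chi-1}\le0$, then (9) and (16) would give $\tilde a\ge1-o(1)$, a contradiction for large $k$. If $a>0$, then $\tilde b<0$, and the same argument applied to $\mathcal G^\pm[k,\chi+1]$ gives $\kappa^\pm_{\chi+1}>0$. ∎

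**Remark.** In (b) one cannot always take $\sigma_1=\sigma$. Given any family, adjoin two uncoupled coordinates on which both half-maps act by
$$\begin{pmatrix}\vartheta&1\\ \pm\eta&\vartheta\end{pmatrix},\qquad \vartheta>0,\quad\sigma<\vartheta^n<1.$$
Choose the sign so that $\pm\eta>0$ at $\xi_G$. This changes neither $\xi_G$ nor whether it is a shrinking point, and the new value of $\sigma$ is $\vartheta^n$. But $M_G(\xi_G)$ acquires the eigenvalue $(\vartheta+\sqrt{|\eta|})^{\tilde n}$. Since $|\eta|$ has exact order $1/k$ at $\xi_G$, this eigenvalue is not $O(\vartheta^{nk})$.
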